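\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb R}
\newcommand{\ucat}{\operatorname{\mathbf{ucat}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A Short Resolution of the Monotonicity Conjecture for Unimodal Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Govc's theorem that the unimodal $p$-category is monotone in $p$ on the line and the circle, but not on all graphs and not on the plane. The positive part reduces to one identity for concave powers. The negative part comes from a single function on a graph with five vertices. This function and its conical extension to the plane have unimodal $p$-category $3$ for $p<1$ and $2$ for $1\leq p\leq\infty$, so their powers give counterexamples for every pair of exponents.
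\end{abstract}

\maketitle

\section{Introduction}

A nonnegative function is unimodal, roughly speaking, when its nonempty superlevel sets are contractible. By analogy with the Lusternik--Schnirelmann category, Baryshnikov and Ghrist \cite{BG} measured the complexity of a function $f$ by the least number $\ucat^p(f)$ of unimodal functions whose pointwise $\ell^p$-combination is $f$. They proposed the following.

\begin{conjecture}[{\cite[Conjecture 18]{BG}}]
For every continuous $f:X\to[0,\infty)$, the number $\ucat^p(f)$ is nondecreasing in $p\in(0,\infty]$.
\end{conjecture}

Govc \cite{Govc} proved the conjecture for $X=\RR$ and $X=S^1$, and disproved it for certain graphs and for $X=\RR^2$. His positive results use characterizations of $\ucat^1$ by sweeping, with a separate analysis for the circle, followed by an induction based on Karamata's inequality. His negative results use four examples, each with its own proof, since finite and infinite exponents are treated separately on graphs and again on the plane.

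Later work has concentrated on algorithms. Baryshnikov and Ghrist \cite{BGtrees} computed minimal decompositions on trees. Assif and Baryshnikov \cite{AB} related decompositions on graphs to coverings by induced trees, and proved NP-hardness on graphs and on triangulated squares.

In this paper we reprove Govc's theorem in the following form.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item[(a)] If $X=\RR$ or $X=S^1$, then $\ucat^{p_1}(f)\leq\ucat^{p_2}(f)$ for every continuous $f:X\to[0,\infty)$ and all $0<p_1<p_2\leq\infty$.
\item[(b)] If $X=\RR^2$, or if $X$ is the finite graph $G$ of Section \ref{graph}, there is a compactly supported piecewise linear $f:X\to[0,\infty)$ with
\[
\ucat^p(f)=\begin{cases}3;&0<p<1,\\2;&1\leq p\leq\infty.\end{cases}
\]
Consequently, for all $0<p_1<p_2\leq\infty$, some power $g$ of $f$ has $\ucat^{p_1}(g)=3$ and $\ucat^{p_2}(g)=2$.
\end{enumerate}
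\end{theorem}

The proof of (a) treats the line and the circle together and uses neither sweeping nor total variation. For (b) we keep two ideas from \cite[Section 4.4]{Govc}: a unimodal summand must vanish somewhere on a cycle surrounding a zero of $f$, and paths in two superlevel sets can be forced to cross. The simplification lies in the example. A necklace of four cycles puts the endpoints of the two paths in alternating order on the boundary of a square. No auxiliary peaks are needed, the maxima of the summands need not be located, and the paths need not be modified. The decompositions are three formulas on the graph.

The separate result of \cite[Section 4.6]{Govc} on functions whose Morse--Smale graph is a tree, which rests on work of Hickok, Villatoro and Wang, is not revisited here.

\section{Preliminaries}

All functions are continuous, and the words \emph{increasing} and \emph{decreasing} are meant in the weak sense. We write $\{u\geq c\}$ for $u^{-1}[c,\infty)$.

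\begin{definition}[\cite{BG,Govc}]
A function $u:X\to[0,\infty)$ is \emph{unimodal} if it attains a positive maximum and $\{u\geq c\}$ is contractible whenever $0<c\leq\max u$. The \emph{$\ell^p$-combination} of $u_1,\ldots,u_n$ is $(\sum_i u_i^p)^{1/p}$ for $0<p<\infty$ and $\max_i u_i$ for $p=\infty$. The \emph{unimodal $p$-category} $\ucat^p(f)$ is the least $n$ for which $f$ is the $\ell^p$-combination of $n$ unimodal functions, or $\infty$ if there is no such $n$. We put $\ucat^p(0)=0$ and $\ucat=\ucat^1$.
\end{definition}

For $0<s<\infty$, the functions $u$ and $u^s$ have the same superlevel sets. As in \cite[Lemma 9]{BG}, it follows that
\begin{equation}\label{powers}
\ucat^p(f^s)=\ucat^{ps}(f)\qquad(0<p\leq\infty).
\end{equation}
This gives the last sentence of Theorem \ref{main}: take $g=f^s$, where $p_1s<1\leq p_2s$.

We quote one standard consequence of Brouwer's fixed point theorem.

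\begin{lemma}[{\cite[Lemma 2]{Maehara}}]\label{crossing}
In a closed square, every path from the left side to the right side meets every path from the bottom side to the top side.
\end{lemma}

\section{Decompositions on the Line and the Circle}

Throughout this section $X$ is $\RR$ or $S^1$. We identify closed arcs of $X$ with intervals, respecting orientation.

\begin{definition}
A function $g$ \emph{splits} on $[a,b]$ if it can be written there as $D+I$, where $D\geq0$ is decreasing and $I\geq0$ is increasing. Let $P\subseteq X$ be finite and nonempty, with at least two points if $X=S^1$. We call $P$ a \emph{cut set} for $g:X\to[0,\infty)$ if $g$ splits on each closed arc between consecutive points of $P$. For $X=\RR$ we also require that $g$ increase on $(-\infty,\min P]$ and decrease on $[\max P,\infty)$.
\end{definition}

Splittings are the interval case of the leaf functions of \cite{BGtrees}. They can be glued into unimodal summands, much as the positive and negative variations are glued in \cite[Section 3.1]{Govc}.

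\begin{lemma}\label{glue}
If $P$ is a cut set for $g$, then $\ucat(g)\leq|P|$.
\end{lemma}

\begin{proof}
Write $g=D+I$ on an arc $[a,b]$ between consecutive points of $P$. Put $c=D(b)+I(a)$, let $\lambda$ increase linearly from $0$ to $1$ along the arc, and replace $D$ and $I$ by
\[
D-D(b)+c(1-\lambda)\qquad\text{and}\qquad I-I(a)+c\lambda.
\]
We may thus assume $D(b)=I(a)=0$. For $x\in P$, let $u_x$ equal $I$ on the arc ending at $x$, equal $D$ on the arc starting at $x$, and vanish elsewhere. If either arc is a ray, use $g$ itself there. Then $u_x$ is continuous, increases up to $x$, decreases afterwards and vanishes on $P\setminus\{x\}$. Hence it is unimodal or zero, and $g=\sum_{x\in P}u_x$.
\end{proof}

\begin{lemma}\label{concave}
If $g$ splits on $[a,b]$, then so does $g^q$ for $0<q\leq1$.
\end{lemma}

\begin{proof}
For $s,t\geq0$, the expression $(s+t)^q-t^q$ is nonnegative, increasing in $s$ and, by concavity, decreasing in $t$. Therefore
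\[
(D+I)^q=\big[(D+I)^q-I^q\big]+I^q
\]
is a splitting.
\end{proof}

\begin{lemma}\label{modes}
Let $f$ be the $\ell^p$-combination of unimodal functions $u_1,\ldots,u_n$, where $n\geq1$, and $n\geq2$ if $X=S^1$. Then $f^s$ has a cut set with $n$ points for every finite $s\in(0,p]$.
\end{lemma}

\begin{proof}
Choose a set $P$ of $n$ points containing a maximum point of each $u_i$. If $X=\RR$, all the $u_i$ increase on the left ray and decrease on the right ray, and so does $f^s$.

Let $[a,b]$ be an arc between consecutive points of $P$. Call a function $w\geq0$ on $[a,b]$ a \emph{valley} if
\[
w(y)\leq\max\{w(x),w(z)\}\qquad\text{whenever }x<y<z.
\]
Each $u_i$ is a valley. Otherwise the connected set $\{u_i\geq u_i(y)\}$ would omit $x$ and $z$, although it contains both $y$ and a point of $P$, which lies outside $(x,z)$. Every valley $w$ splits: it decreases up to a minimum point $m$ and then increases, so we can take
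\[
D(x)=w(\min\{x,m\}),\qquad I(x)=w(\max\{x,m\})-w(m).
\]
Maxima and positive powers of valleys are valleys. So if $p=\infty$, then $f^s$ is a valley and splits. If $p<\infty$, then $f^p=\sum_iu_i^p$ splits because each term does, and Lemma \ref{concave} applies with $q=s/p$.
\end{proof}

\section{The Monotonicity Conjecture}

\subsection{The Line and the Circle}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $n=\ucat^{p_2}(f)$. The cases $n=0,1,\infty$ are trivial. In all other cases $f^{p_1}$ has a cut set with $n$ points by Lemma \ref{modes}. By \eqref{powers} and Lemma \ref{glue}, $\ucat^{p_1}(f)=\ucat(f^{p_1})\leq n$.
\end{proof}

\subsection{Graphs: The Counterexample}\label{graph}

Let $S=[-1,1]^2$, with centre $o$, and let
\[
a_1=(1,0),\qquad a_2=(0,1),\qquad a_3=(-1,0),\qquad a_4=(0,-1),
\]
with indices read modulo $4$. Let $\Delta_j$ be the boundary of the corner triangle with vertices $a_j$, $a_{j+1}$ and $a_j+a_{j+1}$. Define $G$ to be the union of the \emph{necklace} $\Delta_1\cup\dots\cup\Delta_4$ and the four \emph{spokes} $oa_j$.

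\begin{center}
\begin{tikzpicture}[scale=1.8]
\draw[very thick] (-1,-1) rectangle (1,1);
\draw[very thick] (1,0)--(0,1)--(-1,0)--(0,-1)--cycle;
\draw (-1,0)--(1,0) (0,-1)--(0,1);
\foreach \x/\y in {0/0,1/0,0/1,-1/0,0/-1} \fill (\x,\y) circle (1.3pt);
\node[above right] at (0,0) {$o$};
\node[right] at (1,0) {$a_1$};
\node[above] at (0,1) {$a_2$};
\node[left] at (-1,0) {$a_3$};
\node[below] at (0,-1) {$a_4$};
\node at (.7,.7) {$\Delta_1$};
\node at (-.7,.7) {$\Delta_2$};
\node at (-.7,-.7) {$\Delta_3$};
\node at (.7,-.7) {$\Delta_4$};
\end{tikzpicture}
\end{center}

We regard $G$ as a graph on the vertices $o,a_1,\ldots,a_4$, so that $\Delta_j$ consists of two edges from $a_j$ to $a_{j+1}$. From now on, \emph{$f:G\to[1,2]$ is the function that equals $1$ on the necklace and rises linearly along each spoke to $f(o)=2$.}

\begin{proposition}\label{upper}
We have $\ucat^p(f)\leq3$ for $0<p<1$ and $\ucat^p(f)\leq2$ for $1\leq p\leq\infty$.
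\end{proposition}

\begin{proof}
Let $h_j$ equal $1$ at $a_j$, vanish at the other vertices, and be linear in arc length on each edge. Its nonempty superlevel sets at positive heights are stars centred at $a_j$, so it is unimodal. Put
\[
u=1-h_2-h_4,\qquad v=1-h_1-h_3.
\]
Then $f=u+v$, and hence
\begin{align*}
f^p&=(u+f^p-1)+h_2+h_4&&(0<p<1),\\
f^p&=(u+f^p-f)+v&&(1\leq p<\infty),\\
f&=\max\big\{\min\{f,2u\},\,\min\{f,2v\}\big\}&&(p=\infty).
\end{align*}
The space $G\setminus\{a_2,a_4\}$ is a tree with open ends. Along it, $u$ and $f$ decrease away from $o$. So does $f^p-1$, and so does $f^p-f$ when $p\geq1$. Thus the first term in each line vanishes at $a_2$ and $a_4$, is positive at $o$, and decreases away from $o$ along this tree. Its nonempty superlevel sets at positive heights are subtrees, so it is unimodal. The same argument on $G\setminus\{a_1,a_3\}$ shows that $v$ and $\min\{f,2v\}$ are unimodal. Now use \eqref{powers}.
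\end{proof}

Functions supported on trees in this way, and their doubling and truncation for $p=\infty$, also appear in \cite[Section 3]{AB}. The matching lower bounds for $f$ will follow from those in the plane.

\subsection{Euclidean Plane: The Same Counterexample}\label{plane}

The graph $G$ divides $S$ into eight triangles. Let $N$ be the open square $(-2,2)^2$ with their eight centroids removed. Each $x\in N$ can be written, with $0<t\leq1$, as
\[
x=(1-t)c+ty\qquad\text{or}\qquad x=(2-t)y.
\]
In the first case $y$ lies on the boundary of one of the triangles and $c$ is its centroid. In the second case $y\in\partial S$. Put $r(x)=y$ and $\rho(x)=t$, and let $\rho=0$ outside $N$. Then $r:N\to G$ is a retraction, $\rho:\RR^2\to[0,1]$ is continuous, and $\rho^{-1}(1)=G$. We extend any $w:G\to[0,\infty)$ to a compactly supported function on the plane by
\[
\hat w(x)=\begin{cases}\rho(x)\,w(r(x));&x\in N,\\0;&x\notin N.\end{cases}
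\]
The function $\hat f$ is piecewise linear, since $f$ is linear on the sides of the eight triangles and constant on $\partial S$.

\begin{lemma}\label{extend}
For every $w:G\to[0,\infty)$ and $0<p\leq\infty$, we have $\ucat^p(\hat w)\leq\ucat^p(w)$.
\end{lemma}

\begin{proof}
Sliding $x$ along the segment to $r(x)$ leaves $r$ unchanged and increases $\rho$. For $c>0$ this is a deformation retraction of $\{\hat w\geq c\}$ onto $\{w\geq c\}$. So extension preserves unimodality. By homogeneity it also preserves $\ell^p$-combinations.
\end{proof}

\begin{proposition}\label{lower}
We have $\ucat^p(\hat f)\geq2$ for all $p$, and $\ucat^p(\hat f)\geq3$ for $0<p<1$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{A unimodal function $w$ that vanishes outside $N$ has a zero on every $\Delta_j$.} Otherwise $\Delta_j\subseteq\{w\geq c\}\subseteq N$ for some $c>0$. Contracting $\{w\geq c\}$ and applying $r$ would then contract the cycle $\Delta_j$ within the graph $G$, which is impossible.

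In particular $\hat f$ is not unimodal, which proves the first claim. For the second, suppose that $p<1$ and $\hat f^{\,p}=w_1+w_2$ with $w_1,w_2$ unimodal. The sets $A_i=\{w_i\geq1\}$ are path-connected and lie in $\{\hat f\geq1\}$. They are disjoint, because $w_1+w_2\leq2^p<2$.

\textbf{Step 2.} \emph{If $x\in A_i$ and $r(x)$ lies on the necklace, then $x=r(x)$.} Indeed, $1\leq\hat f(x)=\rho(x)$, so $x\in G$. As $r$ maps $N\setminus S$ into the necklace, it follows that $A_i\subseteq S$.

\textbf{Step 3.} \emph{For every $j$, each $A_i$ contains $a_j$ or $a_{j+1}$.} On the necklace $w_1+w_2=1$, so at a zero of either summand the other equals $1$. By Step 1, each $A_i$ meets all four triangles $\Delta_1,\ldots,\Delta_4$. The connected set $r(A_i)\subseteq G$ therefore meets both $\Delta_j$ and the opposite triangle $\Delta_{j+2}$. Since $\Delta_j$ is attached to the rest of $G$ only at $a_j$ and $a_{j+1}$, one of these points lies in $r(A_i)$. By Step 2 it lies in $A_i$.

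Since $A_1$ and $A_2$ are disjoint, Step 3 shows that $a_1,a_2,a_3,a_4$ belong to them alternately. So one of the sets contains a path from $a_3$ to $a_1$ and the other contains a path from $a_4$ to $a_2$. These paths are disjoint and lie in $S$, contradicting Lemma \ref{crossing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
By Lemma \ref{extend}, $\ucat^p(\hat f)\leq\ucat^p(f)$. The lower bound of Proposition \ref{lower} for the left side equals the upper bound of Proposition \ref{upper} for the right side. Hence both $f$ and $\hat f$ have the stated categories.
\end{proof}

\subsection{Discussion}

Theorem \ref{main} is now proved. The same arguments recover some further statements of \cite{Govc}.

\subsubsection{Higher Dimensions}

Govc remarks that the failure for $p_2=\infty$ persists in every $\RR^m$, $m\geq2$. To see this, put
\[
g(x,z)=\rho(x)\max\{0,1-|z|\},\qquad(x,z)\in\RR^2\times\RR^{m-2}.
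\]
Lemma \ref{extend} holds with $\rho$, $N$ and $r$ replaced by $g$, $\{g>0\}$ and $(x,z)\mapsto(r(x),0)$. Then $g$ is the extension of the constant function
\[
1=u+h_2+h_4=\max\big\{\min\{1,2u\},\min\{1,2v\}\big\}.
\]
Since $g\leq1$ and $\{g\geq1\}=G\times\{0\}$, the proof of Proposition \ref{lower} applies to $g$ for every finite $p$. Thus $\ucat^\infty(g)=2$, while $\ucat^p(g)=3$ for all $p<\infty$.

\subsubsection{Forced-Max Intervals}

Let $V^+$ and $V^-$ denote positive and negative variation. Following \cite{BG,Govc}, call an arc $[a,b]$ \emph{forced-max} for $g$ if $V^-(g;[a,b])>g(a)$. Moving the endpoints of a witnessing partition slightly inwards shows that such an arc contains another one in its interior. So the maximal number of disjoint forced-max arcs is the same for closed arcs as for the open arcs used in \cite{Govc}. We obtain Govc's characterization for the line and a version of his formula for the circle.

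\begin{proposition}
If $g:\RR\to[0,\infty)$ has compact support, then $\ucat(g)$ is the supremum of the sizes of disjoint families of forced-max intervals. If $g:S^1\to(0,\infty)$, then $\ucat(g)=\max\{2,1+\min_a\nu_a\}$, where $\nu_a$ is the corresponding supremum for arcs in $S^1\setminus\{a\}$.
\end{proposition}

\begin{proof}
If $g=D+I$ is a splitting on $[a,b]$, then $V^-(g;[a,b])\leq D(a)-D(b)\leq g(a)$. Conversely, if $V^-(g;[a,b])\leq g(a)$, then $D(x)=g(a)-V^-(g;[a,x])$ and $I(x)=V^+(g;[a,x])$ form a splitting. Splittings restrict to subarcs, so $g$ splits on an arc exactly when its interior contains no forced-max arc. Moreover, a splitting has $D=0$ if $g(a)=0$, and $I=0$ if $g(b)=0$. For compactly supported $g$, the conditions on the two rays are therefore equivalent to splitting on all their compact subintervals. Hence a finite set of the permitted size is a cut set exactly when it meets every forced-max arc.

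Now use Gallai's classical observation that a family of compact intervals with at most $n$ pairwise disjoint members can be pierced by $n$ points. Indeed, the infimum $x$ of the right endpoints is finite, and every member missing $x$ lies to its right. Any finite disjoint family of these members can be enlarged by an interval ending near $x$, so induction on $n$ applies. Lemmas \ref{glue} and \ref{modes}, with $s=p=1$, give the claim for $\RR$. On $S^1$, first choose one point $a$ of the cut set and then pierce the arcs that miss it, noting that a function without zeros is not unimodal.
\end{proof}

\section{Conclusions}

Lowering the exponent amounts to applying a concave power to the function being decomposed. On the line and the circle this preserves cut sets, so no new summands are needed. In our example the necklace forces two summands to have height at least $1$ at a common point, and a power $p<1$ lowers the maximum of the function below $2$. For finite exponents this crossing argument is specific to the plane. It does not settle Govc's expectation that counterexamples with $p_2<\infty$ also exist in $\RR^m$ for $m\geq3$.

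\begin{thebibliography}{9}

\bibitem{AB}
M.~Assif P~K and Y.~Baryshnikov, \emph{Minimal unimodal decomposition is NP-hard on graphs}, arXiv:2510.05944 (2025).

\bibitem{BG}
Y.~Baryshnikov and R.~Ghrist, \emph{Unimodal category and topological statistics}, Proc. NOLTA, 2011.

\bibitem{BGtrees}
Y.~Baryshnikov and R.~Ghrist, \emph{Minimal unimodal decompositions on trees}, arXiv:1806.09673 (2018).

\bibitem{Govc}
D.~Govc, \emph{Unimodal category and the monotonicity conjecture}, arXiv:1709.06547 (2017).

\bibitem{Maehara}
R.~Maehara, \emph{The Jordan curve theorem via the Brouwer fixed point theorem}, Amer. Math. Monthly \textbf{91} (1984), 641--643.

\end{thebibliography}

\end{document}
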